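\documentclass{birkjour}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Af}{{\mathscr A}}
\newcommand{\Bf}{{\mathscr B}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\Lb}{{\boldsymbol L}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Pb}{{\boldsymbol P}}
\newcommand{\gb}{{\boldsymbol g}}
\newcommand{\hb}{{\boldsymbol h}}
\newcommand{\Loc}{{\sf Loc}}
\newcommand{\Phys}{{\sf Phys}}
\newcommand{\nto}{\stackrel{.}{\to}}
\newcommand{\id}{{\rm id}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\rce}{{\rm rce}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\dyn}{{\rm dyn}}

\begin{document}

\title[From dynamical locality to SPASs]{A short route from dynamical locality to \\ `the same physics in all spacetimes'}
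\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fewster and Verch have shown that if one dynamically local theory is embedded in another, and the embedding is an isomorphism in one spacetime, then it is an isomorphism in every spacetime. Their proof relies on the global deformation theory of globally hyperbolic spacetimes. We give a shorter proof, in the same generality, whose geometric part takes place in one coordinate patch. Contracting the spatial coordinates makes the base of any multi-diamond small and its light cones narrow. Its neighbourhood can then be inserted into any given spacetime with a single cutoff function, and global hyperbolicity is automatically preserved.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the way in which knowledge of a physical theory in one spacetime constrains it in all the others. In the framework of Brunetti, Fredenhagen and Verch~\cite{BFV}, a theory is a functor on a category of spacetimes, and a subtheory embedding is a natural transformation. If two theories each describe the same physics in all spacetimes (SPASs), an embedding that identifies them in one spacetime ought to identify them everywhere. A class of theories for which this is always so is said to have the \emph{SPASs property}. Functoriality alone does not secure it. However, Fewster and Verch proved that the \emph{dynamically local} theories do form such a class. The result appears with a sketched proof as \cite[Thm~6.1]{Few12} and is proved in full in \cite[Sect.~6.2]{FV12}; see \cite{Few15,FV15,Rej26} for reviews.

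The difficulty is to relate two spacetimes that need have no geometry in common. In \cite{Few12,FV12} this is done with the deformation theorem of Fulling, Narcowich and Wald~\cite{FNW}, which was brought into locally covariant field theory by Verch~\cite{Verch01}. In the form required \cite[Prop.~2.4]{FV12}, it links any two spacetimes with oriented-diffeomorphic Cauchy surfaces by a chain of Cauchy morphisms. One puts both spacetimes in global product form, using the splitting theorem of Bernal and S\'anchez~\cite{BS05,BS06}, and then builds an interpolating metric whose causal curves cannot escape to spatial infinity. M\"uller~\cite{Mueller} has given a concise version of the second step, again starting from the splitting. The SPASs proof applies this theorem to multi-diamonds, and concludes with an additivity theorem and the universal property of categorical unions. We know of no earlier proof that avoids the deformation theorem.

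Our observation is that no global construction is needed. A neighbourhood of the base of any multi-diamond can be placed inside a \emph{compactly supported} perturbation of any given spacetime (Proposition~\ref{prop:transplant}). The perturbation only narrows the light cones, so the old Cauchy surfaces remain Cauchy surfaces. Moreover, it is of the kind already used to define dynamical locality, and so comes with the Cauchy morphisms we need. In this way the splitting and deformation theorems are replaced by a rescaling and a cutoff. The proof is then completed by a chain of inequalities between subobjects, with no separate additivity theorem and no use of categorical unions.

Several ideas are taken from earlier work. Steps (i) and (ii) in the proof of Theorem~\ref{thm:SPASs}, and the strategy of reducing to multi-diamonds, are due to Fewster and Verch; we prove what we need of them. Narrowing light cones to obtain global hyperbolicity goes back at least to~\cite{FNW}, and convex combinations of metrics with nested cones are studied in \cite{Saemann,MMV}. Our contribution is to arrange the nesting by contracting coordinates, which makes the whole argument local. The only results quoted without proof are standard facts of Lorentzian geometry.

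\section{Dynamically local theories}

We recall the setting of \cite{BFV,Few12,FV12}.

\subsection{Spacetimes and diamonds}

Fix a dimension $n\ge 2$. A \emph{spacetime} $\Mb$ is a nonempty, oriented and time-oriented globally hyperbolic Lorentzian $n$-manifold with finitely many components; its metric $\gb_\Mb$ has signature $+-\cdots-$. The spacetimes are the objects of a category $\Loc$, whose morphisms are isometric embeddings that preserve both orientations and have causally convex image. A morphism is \emph{Cauchy} if its image contains a Cauchy surface of the codomain. By a \emph{region} of $\Mb$ we mean a nonempty open causally convex subset $O$ with finitely many components. It defines a spacetime $\Mb|_O$ and an inclusion morphism $\iota_{\Mb;O}:\Mb|_O\to\Mb$.

Let $E$ be a subset of a time-oriented Lorentzian manifold $U$. It is \emph{acausal} if no causal curve meets it more than once. Its \emph{Cauchy development} $D_U(E)$ consists of the points $p$ such that every inextendible causal curve in $U$ through $p$ meets $E$. Hypersurfaces will be smooth, embedded and without boundary, but need not be closed subsets. We use the following facts.
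\begin{itemize}
\item[(C1)] A time-oriented Lorentzian manifold with a Cauchy surface is globally hyperbolic \cite[Cor.~14.39]{ONeill}. Every spacetime has a smooth spacelike Cauchy surface~\cite{BS03}, and such surfaces are acausal \cite[Lem.~14.42]{ONeill}.
\item[(C2)] If $E$ is an acausal spacelike hypersurface in $U$, then $D_U(E)$ is open and causally convex in $U$ \cite[Thm~14.38, Lem.~14.43]{ONeill}. Consequently it has $E$ as a Cauchy surface, and has as many components as $E$.
\end{itemize}

Diamonds are defined as in~\cite{BR}. Take a chart of a smooth spacelike Cauchy surface of $\Mb$, and let $B$ correspond to a nonempty open ball whose closure lies in the range of the chart. If $D_\Mb(B)$ is relatively compact, it is called a \emph{diamond} with \emph{base} $B$. A \emph{multi-diamond} is a union of finitely many diamonds that are causally disjoint (and in particular disjoint), and its base is the union of theirs. By (C1) and (C2), a multi-diamond is a region and its base is an acausal spacelike Cauchy surface for it. For a region $O$, we write $\KK(\Mb;O)$ for the set of compact $K\subset O$ that lie in some multi-diamond whose base is contained in $O$.

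\subsection{Kinematic and dynamical subobjects}

Physical systems form a category $\Phys$ in which every morphism is monic, for example unital $(C)^*$-algebras with injective unital $*$-homomorphisms. Morphisms with a common codomain are preordered by setting $\alpha\le\alpha'$ if $\alpha$ factors through $\alpha'$. We write $\alpha\cong\alpha'$ if also $\alpha'\le\alpha$, and the equivalence classes are the \emph{subobjects} of the codomain. For algebras, $\le$ is just inclusion of images. Note that
\begin{equation}\label{eq:cancel}
\beta\le\beta\circ\eta \quad\Longrightarrow\quad \text{$\eta$ is an isomorphism.}
\end{equation}
Indeed, if $\beta=\beta\circ\eta\circ\theta$ then $\eta\circ\theta=\id$, so $\eta\circ\theta\circ\eta=\eta$ and hence $\theta\circ\eta=\id$. The only further assumption on $\Phys$ is that the subobjects defined below exist.

A \emph{theory} is a functor $\Af:\Loc\to\Phys$. It obeys the \emph{time-slice axiom} if it sends Cauchy morphisms to isomorphisms. Let $H(\Mb)$ be the set of smooth, compactly supported symmetric tensors $\hb$ for which $\gb_\Mb+\hb$ is a globally hyperbolic metric, time-oriented as $\Mb$ is outside $\supp\hb$. The resulting spacetime is denoted $\Mb[\hb]$. Causally convex neighbourhoods of Cauchy surfaces to the future ($+$) and past ($-$) of $\supp\hb$ give Cauchy morphisms
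\begin{equation}\label{eq:wedge}
\Mb\xleftarrow{\ \iota^\pm\ }\Mb^\pm\xrightarrow{\ \iota^\pm[\hb]\ }\Mb[\hb],
\end{equation}
and the \emph{relative Cauchy evolution} of a theory obeying the time-slice axiom is the automorphism
\begin{equation}\label{eq:rce}
\rce^{(\Af)}_\Mb[\hb]=\Af(\iota^-)\circ\Af(\iota^-[\hb])^{-1}\circ\Af(\iota^+[\hb])\circ\Af(\iota^+)^{-1}.
\end{equation}

For compact $K\subset\Mb$, let $\alpha^\bullet_{\Mb;K}$ be the greatest subobject $\alpha$ of $\Af(\Mb)$ such that $\rce^{(\Af)}_\Mb[\hb]\circ\alpha=\alpha$ for all $\hb\in H(\Mb)$ supported in $\Mb\setminus J_\Mb(K)$. Each region $O$ now has a \emph{kinematic} and a \emph{dynamical} subobject,
\[
\alpha^\kin_{\Mb;O}=\Af(\iota_{\Mb;O}),\qquad
\alpha^\dyn_{\Mb;O}=\bigvee_{K\in\KK(\Mb;O)}\alpha^\bullet_{\Mb;K},
\]
where $\bigvee$ is the least upper bound.\footnote{In \cite{Few12,FV12} this join is required to be a categorical union. Every union is a least upper bound, which is all that we use.} For a second theory $\Bf$ we write $\beta^\bullet$, $\beta^\kin$ and $\beta^\dyn$.

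\begin{definition}
A theory $\Af$ is \emph{dynamically local} if it obeys the time-slice axiom and $\alpha^\dyn_{\Mb;O}\cong\alpha^\kin_{\Mb;O}$ for every spacetime $\Mb$ and every region $O$ of $\Mb$.
\end{definition}

\section{Transplanting a multi-diamond}

We will make two spacetimes share an open set $U$, and will need a part of $U$ that is causally convex in both. This is supplied by the following elementary fact.

\begin{lem}\label{lem:convex}
Let $U$ be an open subset of a spacetime $\Pb$, and let $E\subset U$ be a spacelike hypersurface that is acausal in $\Pb$. Then $D_U(E)$ is open and causally convex in $\Pb$.
\end{lem}
\begin{proof}
By (C2), it suffices to show that a causal curve in $\Pb$ with endpoints in $D_U(E)$ stays in $U$. Extend it to an inextendible causal curve, and consider the maximal segment in $U$ through each of the two endpoints. These segments are inextendible in $U$, so both meet $E$. The whole curve meets $E$ at most once, so the segments coincide.
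\end{proof}

\begin{prop}\label{prop:transplant}
Let $\Mb$ and $\Nb$ be any spacetimes and let $D$ be a multi-diamond in $\Nb$. Then there are $\hb\in H(\Mb)$, a spacetime $\Lb$ and morphisms
\[
\Mb[\hb]\longleftarrow\Lb\longrightarrow\Nb|_D,
\]
of which the right-hand one is Cauchy.
\end{prop}
\begin{proof}
\emph{Coordinates.} Given a closed coordinate ball in a spacelike hypersurface, the future-directed unit normal geodesics define Gaussian coordinates $(t,x)$ near it, for $|t|<\delta$ with $\delta$ small. The metric has the form $dt^2-\gamma_t$ and, by compactness, $\gamma_t$ lies between two positive multiples of the Euclidean metric $|dx|^2$. Reflecting $x^1$ if necessary, we take all such coordinates to be positively oriented. We will need finitely many of these systems, and use one $\delta$ for all of them.

In $\Mb$, choose a smooth spacelike Cauchy surface $\Sigma$ and a Gaussian patch $V=(-\delta,\delta)\times X$, with $X$ an open ball and $\{0\}\times X\subset\Sigma$. After dilating $x$, we have
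\[
\gb_\Mb=dt^2-\kappa_t,\qquad \kappa_t\le|dx|^2\qquad\text{on $V$.}
\]

In $\Nb$, let $D_1,\dots,D_k$ be the diamonds forming $D$. The base of $D_j$ is $\psi_j(\{0\}\times Y_j)$ for a Gaussian parametrization $\psi_j:(-\delta,\delta)\times X_j\to\Nb$, where $Y_j$ and $X_j$ are open balls with $\overline{Y_j}\subset X_j$. Choose distinct points $c_1,\dots,c_k\in X$, and in the $j$th system replace $x$ by the new coordinate $c_j+rx$. As $r\to0^+$, the ball $X_j$ shrinks to $c_j$, while the lower bound on the spatial metric grows as $r^{-2}$. For small $r$, therefore, the $X_j$ are disjoint subsets of $X$, and the $\psi_j$ combine into a map $\psi:W\to\Nb$ on the open set
\[
W=(-\delta,\delta)\times(X_1\cup\dots\cup X_k)\subset V\subset\Mb
\]
which satisfies
\[
\psi^*\gb_\Nb=dt^2-\gamma_t,\qquad \gamma_t\ge|dx|^2\ge\kappa_t .
\]

\emph{The perturbation.} The set $E=\{0\}\times(Y_1\cup\dots\cup Y_k)\subset\Sigma$ has compact closure in $W$. Choose $\chi\in C_0^\infty(W)$ with $0\le\chi\le1$ and $\chi=1$ on an open neighbourhood $U$ of $E$, and put
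\[
\hb=\chi\,(\psi^*\gb_\Nb-\gb_\Mb)=-\chi\,(\gamma_t-\kappa_t),
\]
extended by zero to $\Mb$. Then $\gb_\Mb+\hb$ is Lorentzian, because on $W$ it equals $dt^2-((1-\chi)\kappa_t+\chi\gamma_t)$. Furthermore, $\hb\le0$ as a quadratic form, so every timelike (resp., causal) vector of $\gb_\Mb+\hb$ is timelike (resp., causal) for $\gb_\Mb$. The new metric thus inherits a time-orientation, with $\partial_t$ future-directed on $W$, and still has $\Sigma$ as an acausal Cauchy surface. Hence $\hb\in H(\Mb)$ by (C1), and $E$ is acausal in $\Mb[\hb]$.

\emph{The common region.} Each $D_j$ is an open neighbourhood of its base, so we may shrink $U$ until each $\psi_j$ maps its part of $U$ into $D_j$. As the $D_j$ are disjoint, $\psi$ is then injective on $U$. It identifies $U\subset\Mb[\hb]$ with an open subset of $\Nb|_D$, preserving the metric and both orientations, and takes $E$ onto the base of $D$. Thus $E$ is acausal in both spacetimes. Let $\Lb=D_U(E)$, which is a spacetime by (C1) and (C2). By Lemma~\ref{lem:convex}, applied once in $\Mb[\hb]$ and once in $\Nb|_D$, the inclusion $\Lb\to\Mb[\hb]$ and the map $\psi|_\Lb:\Lb\to\Nb|_D$ are morphisms. The second is Cauchy because its image contains the base of $D$.
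\end{proof}

\section{The SPASs property}

\begin{thm}[Fewster and Verch]\label{thm:SPASs}
Let $\zeta:\Af\nto\Bf$ be a natural transformation between dynamically local theories. If $\zeta_\Mb$ is an isomorphism for one spacetime $\Mb$, then $\zeta_\Nb$ is an isomorphism for every spacetime $\Nb$.
\end{thm}
\begin{proof}
Call a spacetime $\Pb$ \emph{good} if $\zeta_\Pb$ is an isomorphism. For any morphism $\psi:\Lb\to\Pb$, naturality gives
\begin{equation}\label{eq:natural}
\zeta_\Pb\circ\Af(\psi)=\Bf(\psi)\circ\zeta_\Lb .
\end{equation}

(i) \emph{If $\psi$ is Cauchy, then $\Lb$ is good if and only if $\Pb$ is.} This follows from \eqref{eq:natural}, since $\Af(\psi)$ and $\Bf(\psi)$ are isomorphisms.

(ii) \emph{For arbitrary $\psi$, if $\Pb$ is good then so is $\Lb$.} As $\Lb$ is isomorphic to its image, we may assume that $\psi=\iota_{\Pb;O}$ for a region $O$. Applying \eqref{eq:natural} to the four Cauchy morphisms in \eqref{eq:rce}, we find
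\[
\zeta_\Pb\circ\rce^{(\Af)}_\Pb[\hb]=\rce^{(\Bf)}_\Pb[\hb]\circ\zeta_\Pb\qquad(\hb\in H(\Pb)).
\]
Composition with the isomorphism $\zeta_\Pb$ is therefore an order isomorphism from the subobjects of $\Af(\Pb)$ to those of $\Bf(\Pb)$, under which the subobjects fixed by $\rce^{(\Af)}_\Pb[\hb]$ correspond to those fixed by $\rce^{(\Bf)}_\Pb[\hb]$. So it takes each $\alpha^\bullet_{\Pb;K}$ to $\beta^\bullet_{\Pb;K}$ and, as it preserves least upper bounds, takes $\alpha^\dyn_{\Pb;O}$ to $\beta^\dyn_{\Pb;O}$. Dynamical locality and \eqref{eq:natural} now yield
\begin{equation}\label{eq:descent}
\beta^\kin_{\Pb;O}\cong\beta^\dyn_{\Pb;O}\cong\zeta_\Pb\circ\alpha^\dyn_{\Pb;O}
\cong\zeta_\Pb\circ\alpha^\kin_{\Pb;O}=\beta^\kin_{\Pb;O}\circ\zeta_\Lb ,
\end{equation}
and $\zeta_\Lb$ is an isomorphism by \eqref{eq:cancel}.

(iii) \emph{Every spacetime $\Nb$ is good.} Let $K\in\KK(\Nb;\Nb)$ and choose a multi-diamond $D$ containing $K$. Proposition~\ref{prop:transplant} and \eqref{eq:wedge} provide morphisms
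\[
\Mb\xleftarrow{\ \text{Cauchy}\ }\Mb^+\xrightarrow{\ \text{Cauchy}\ }\Mb[\hb]
\longleftarrow\Lb\xrightarrow{\ \text{Cauchy}\ }\Nb|_D .
\]
Since $\Mb$ is good, (i) and (ii) show from left to right that all of these spacetimes are good. Now $K\in\KK(\Nb;D)$, because $D$ contains its own base. Hence
\[
\beta^\bullet_{\Nb;K}\le\beta^\dyn_{\Nb;D}\cong\beta^\kin_{\Nb;D}
\cong\beta^\kin_{\Nb;D}\circ\zeta_{\Nb|_D}
=\zeta_\Nb\circ\alpha^\kin_{\Nb;D}\le\zeta_\Nb .
\]
Taking the least upper bound over $K$, and using dynamical locality for the region $\Nb$ itself, we obtain
\[
\id_{\Bf(\Nb)}=\beta^\kin_{\Nb;\Nb}\cong\beta^\dyn_{\Nb;\Nb}\le\zeta_\Nb .
\]
By \eqref{eq:cancel}, $\zeta_\Nb$ is an isomorphism.
\end{proof}

We remark that the proof asks rather little of the subtheory $\Af$. Apart from the time-slice axiom, its dynamical locality enters only in \eqref{eq:descent}, where the inequality $\alpha^\dyn_{\Pb;O}\le\alpha^\kin_{\Pb;O}$ would suffice. Moreover, step (ii) is applied only with $\Pb=\Mb[\hb]$, and the patch $V$ in Proposition~\ref{prop:transplant} can be chosen inside any prescribed neighbourhood of a point of $\Sigma$. It is therefore enough to assume this inequality on the perturbations of $\Mb$ supported in one such neighbourhood. Some assumption on $\Af$ is necessary, as the one-field-two-field model of \cite[Sect.~4.2]{Few12} shows.

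\section{Summary and outlook}

The SPASs property of dynamically local theories follows from one local construction. The compactly supported perturbations of a single spacetime contain, up to Cauchy morphisms, every multi-diamond of every other spacetime. An embedding that is an isomorphism in the first spacetime remains one after such a perturbation, passes down to its regions, and so is an isomorphism on a generating family of regions in any spacetime. The applications of Theorem~\ref{thm:SPASs}, including the last step of the no-go theorem for natural states \cite[Thm~5.2]{Few12}, can now invoke it without appeal to global deformations.

Proposition~\ref{prop:transplant} is not a substitute for the deformation theorem in all its uses, since it depends on each base fitting into a chart. It may nonetheless be useful wherever a property of theories is stable under Cauchy morphisms and restriction, and is determined on multi-diamonds.

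\end{document}
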